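\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Finite and infinite bridges for growing words]{The sharp rate of approach to the Doob--Martin boundary for growing random words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi and Evans determined the Doob--Martin boundary of the Markov chain that grows a word by inserting one letter $a$ and one letter $b$ at random at each step. Their theorem describes the first $m$ steps of a bridge of length $n$ when $m$ is fixed and $n \to \infty$. We prove a finite form of it that is optimal for all $2 \le m \le n$ and all alphabet sizes $k \ge 2$. The first $m$ steps of every bridge of length $n$ are within total variation distance $\sqrt{2}\,k m^{3/2}/n$ of those of an explicit extremal infinite bridge. For some bridges, no infinite bridge, extremal or not, comes closer than an absolute constant times $\min\{1, k m^{3/2}/n\}$. For two letters, the boundary therefore describes all bridges for $o(n^{2/3})$ steps and no longer. We also find the order of the relative entropy and of the exponential rate at which the distance approaches one. The same results hold for uniformly chosen sub-words of arbitrary words.
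\end{abstract}

\maketitle

\section{Introduction}

Arrange a deck of $n$ red and $n$ black cards in any order. Pick $m$ cards of each color at random, discard the others without disturbing the order, and report the colors of the $2m$ cards that remain. A report of this kind can also be produced without a deck. Drop $m$ red points on the unit interval independently with distribution $\mu$, drop $m$ black points independently with distribution $\nu$, and read the colors from left to right. How large can $m$ be before the reports from some deck can no longer be imitated by the second procedure, even with a random choice of $(\mu,\nu)$?

This is a question about the Markov chain $(U_n)_{n \in \bN_0}$ of Choi and Evans \cite{CE}, which starts from the empty word and inserts an $a$ and a $b$ into uniformly chosen slots at each step. The first procedure gives the state at time $m$ of the \emph{bridge} that is conditioned to equal the deck at time $n$. The main theorem of \cite{CE} identifies the Doob--Martin boundary of the chain with the set of pairs $(\mu,\nu)$ whose average is Lebesgue measure, and the second procedure gives the corresponding \emph{infinite bridges}. Gerstenberg \cite{Ger} proved an analogous theorem, over general alphabets, for chains that lose one uniformly chosen letter at each backward step. H\`an, Kiwi and Pavez-Sign\'e \cite{HKP} developed the associated theory of word limits.

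These theorems concern the limit $n \to \infty$ with $m$ fixed. The only earlier estimate we know that applies to growing $m$ is the birthday bound of order $m^2/n$, which comes from comparing sampling with and without replacement \cite{Fre}. That order is sharp in the finite de Finetti theorems for sequences over an infinite alphabet \cite{DF} and for arrays \cite{VA}. For sequences over a fixed finite alphabet the sharp order is $m/n$ \cite{DF,Stam}; see \cite{JGK,HNW} for recent refinements.

We show that words lie strictly between these two cases. Take an alphabet of $k$ letters. Let $\Delta_k(m,n)$ be the largest total variation distance, over all bridges of length $n$, between the first $m$ steps of the bridge and the first $m$ steps of the nearest infinite bridge. Put
\begin{equation}\label{params}
\theta := \frac{k m^{3/2}}{n}, \qquad \kappa := \min\Bigl\{\theta^2, \frac{k m^2}{n}\Bigr\}.
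\end{equation}
Our main result, Theorem~\ref{main}, is that for all $k \ge 2$ and $2 \le m \le n$,
\[
\Delta_k(m,n) \asymp \min\{1,\theta\},
\qquad
-\log\bigl(1-\Delta_k(m,n)\bigr) \asymp \kappa \quad \text{if } \theta \ge 1,
\]
where $\asymp$ means equality up to absolute constant factors. The corresponding relative entropy is of order $\kappa$ throughout. Thus $\Delta_k(m,n) \to 0$ if and only if $\theta \to 0$, and $\Delta_k(m,n) \to 1$ if and only if $\theta \to \infty$. The answer to the opening question is $m \asymp n^{2/3}$.

Letting $n \to \infty$ in the upper bound recovers the description of the boundary in \cite{CE}, now for any number of letters. Theorem~\ref{erased} gives the same sharpening in the setting of \cite{Ger,HKP}. We determine all these quantities up to absolute constants, but we do not determine the best constants.

The upper bound rests on the fact that a repeated draw from the deck is hard to see when only colors are reported. We give an adaptive way of sorting the sample that uses $O(km)$ intervals for each letter, and we apply Stam's inequality \cite{Stam} to those intervals. The likelihood ratio factors over the letters for the same reason that transcripts of communication protocols correspond to rectangles \cite{KN}.

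The lower bound requires a test that every infinite bridge passes. Its seed is the observation of Diaconis \cite{Dia} that two tosses of one coin disagree with probability at most $\frac12$, whereas two draws from an urn may disagree more often. We use part of the word to cut the rest into many short stretches and apply this observation in each of them. Comparing coincidences within and between samples is also familiar from the problem of testing whether two distributions are equal \cite{CDVV}.

\section{Background on bridges and on distances between distributions}

Fix an alphabet $\cA$ with $k \ge 2$ letters, and let $\bW_n$ be the set of words in which every letter occurs $n$ times. The chain $(U_n)_{n \in \bN_0}$ starts from the empty word. At each step it receives one copy of every letter, the copies being placed one after another into uniformly chosen slots. If each copy is labeled with its time of arrival, $U_n$ becomes a uniform random permutation. Hence $U_n$ is uniform on $\bW_n$, and a backward step deletes one uniformly chosen copy of each letter, independently for different letters.

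For $w \in \bW_n$ and $m \le n$, let $P^w_m$ be the distribution of $U_m$ given $U_n = w$. It is the distribution of the word obtained by keeping $m$ uniformly chosen copies of each letter of $w$. The Doob--Martin kernel is
\[
K(v,w) = \frac{P^w_m(v)}{\bP\{U_m = v\}}, \qquad v \in \bW_m.
\]
So words $w_j$ with lengths tending to infinity converge in the Doob--Martin topology exactly when $P^{w_j}_m$ converges for every $m$, and the boundary is the set of such limits. An \emph{infinite bridge} is a Markov chain with the same backward transition probabilities as $(U_n)$. We write $\cC_m$ for the convex set of distributions at time $m$ of infinite bridges. See \cite[Section 2]{CE} for the general theory.

We write $\|P-Q\| := \sup_E |P(E)-Q(E)|$, and $D(P\|Q)$ for relative entropy. Neither increases when the same random operation is applied to $P$ and $Q$. We use the inequalities of Pinsker and of Bretagnolle and Huber \cite{BH},
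\begin{equation}\label{PBH}
\|P-Q\|^2 \le \tfrac12 D(P\|Q), \qquad \|P-Q\|^2 \le 1-e^{-D(P\|Q)}.
\end{equation}
The second implies that $1-\|P-Q\| \ge \frac12 e^{-D(P\|Q)}$.

\begin{defn}
For $m \le n$, set
\[
\Delta_k(m,n) := \max_{w \in \bW_n} \inf_{Q \in \cC_m} \|P^w_m - Q\|,
\quad
D_k(m,n) := \max_{w \in \bW_n} \inf_{Q \in \cC_m} D(P^w_m \| Q).
\]
\end{defn}

\begin{rem}\label{convex}
All bridges have the same backward transitions, so these quantities are unchanged if the state at time $m$ is replaced by the whole path up to time $m$. Since the distance to a convex set is a convex function, every mixture of the $P^w_m$, $w \in \bW_n$, is within $\Delta_k(m,n)$ of $\cC_m$. In particular, $\Delta_k(m,n)$ is nonincreasing in $n$.
\end{rem}

Write $(n)_m := n(n-1)\cdots(n-m+1)$. For $m \le n$ we have the birthday bound
\begin{equation}\label{birthday}
\log \frac{n^m}{(n)_m} \le -n\int_0^{m/n} \log(1-x)\,dx \le \frac{m^2}{n}.
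\end{equation}
Put
\[
s(m,n) := \frac{m(m-1)}{2(n-1)(n-m+1)},
\]
with $s(m,n) := 0$ when $m \le 1$.

\begin{lem}[Stam \cite{Stam}]\label{stam}
An urn holds $n$ balls of at most $q$ colors. The relative entropy of the colors seen in $m \le n$ draws without replacement, with respect to those seen in $m$ draws with replacement, is at most $(q-1)\,s(m,n)$.
\end{lem}

It makes no difference whether one records the sequence of colors or only their counts, because the likelihood ratio depends only on the counts.

\section{Sampling a word with and without replacement}

In this section we allow unequal multiplicities. Let $w$ be a word in which the letter $a$ occurs $n_a$ times. Fix integers $0 \le m_a \le n_a$ with $M := \sum_a m_a \ge 1$. Independently for each $a$, make $m_a$ successive uniform draws from the positions that hold $a$, and list the $M$ letters drawn in order of position. Let $P$ be the distribution of the resulting word when the draws are made without replacement, and $Q$ its distribution when they are made with replacement. Ties occur only between equal letters, so they cause no ambiguity.

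\begin{thm}\label{upper}
We have $D(P\|Q) \le 4M \sum_a s(m_a,n_a)$.
\end{thm}

\begin{proof}
We may delete from $w$ the letters with $m_a = 0$. Give position $i$ the weight $p_i := m_{w_i}/n_{w_i}$, so that $\sum_i p_i = M$, and identify it with the point
\[
x_i := (p_1 + \cdots + p_{i-1} + p_i/2)/M \in (0,1).
\]
A \emph{cell} of depth $d \ge 0$ is an interval $[j2^{-d},(j+1)2^{-d}) \subseteq [0,1)$ with $j$ an integer. A letter is \emph{repeated} in a set if at least two of its draws lie in that set. All expectations below refer to drawing without replacement.

\smallskip
\emph{Step 1: few cells contain a repeated letter.}
Suppose that a cell $I$ of depth $d$ contains at least two positions, the first and last being $i$ and $i'$. Its total weight $p(I)$ satisfies
\[
p(I)/2 \le p(I) - (p_i+p_{i'})/2 = M(x_{i'}-x_i) \le M2^{-d}.
\]
Two distinct positions $j,j'$ are both drawn with probability at most $p_jp_{j'}$. So some letter is repeated in $I$ with probability at most $p(I)^2/2 \le M2^{-d}p(I)$. The expected number of cells of depth $d$ with a repeated letter is therefore at most $\min\{2^d, M^22^{-d}\}$. Choose $d_0$ so that $y := 2^{d_0}/M \in (\frac12,1]$, and split the sum over $d$ at $d_0$. The expected number of cells of all depths with a repeated letter is then at most
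\begin{equation}\label{cells}
M(2y + 1/y) \le 3M.
\end{equation}

\emph{Step 2: a record that determines the word.}
Consider any outcome of the draws, with or without ties. Call a cell \emph{crowded} if two different letters are repeated in it. Starting from $[0,1)$, halve crowded cells until none is left. This process stops, because a crowded cell contains two distinct positions. Call the resulting cells \emph{terminal}.

A draw is \emph{lone} if no other draw of its letter lies in the same terminal cell. Removing the lone draws from the terminal cells cuts them into intervals, which we call \emph{pieces}. The other draws in a terminal cell all have the same letter, and each of them lies in a piece.

The \emph{record} consists of the terminal cells, the position of each lone draw, and the piece containing each remaining draw. It determines the sampled word.

Suppose we keep the lone draws fixed and move the other draws within their pieces. The number of draws of each letter in each terminal cell is unchanged, and hence so is the record. These moves therefore produce exactly the outcomes that share the given record. Let the piece $J$ contain $n_{a,J}$ positions holding $a$, and $r_{a,J}$ draws of $a$. The ratio of the probabilities of the record without and with replacement is then $\prod_a L_a$, where
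\begin{equation}\label{La}
L_a := \frac{n_a^{m_a}}{(n_a)_{m_a}} \prod_{J:\, r_{a,J} \ge 2} \frac{(n_{a,J})_{r_{a,J}}}{n_{a,J}^{r_{a,J}}}.
\end{equation}
Consequently $D(P\|Q) \le \sum_a \bE \log L_a$.

\smallskip
\emph{Step 3: each factor comes from an urn.}
Fix $a$ and an outcome without ties. Call a cell \emph{busy} if some letter other than $a$ is repeated in it, and let $\beta_a$ be the number of busy cells. Starting from $[0,1)$, halve busy cells until none is left. Then cut the resulting cells by removing all draws of letters other than $a$. We obtain a family $\Pi_a$ of at most $1+\beta_a+M$ disjoint intervals. This family covers the positions holding $a$, and \emph{it does not depend on the draws of $a$}.

We claim that the members of $\Pi_a$ in which $a$ is repeated are exactly the pieces in which $a$ is repeated. Indeed, if $a$ is repeated in a cell $I$, then for $I$ and all cells containing it, being crowded is the same as being busy. So $I$ is terminal for one halving procedure if and only if it is terminal for the other. In that case the lone draws in $I$ are exactly the draws of letters other than $a$, so the two procedures make the same cuts in $I$. This proves the claim.

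The product in \eqref{La} may thus be taken over $J \in \Pi_a$. Condition on the draws of the other letters, and color each position holding $a$ by the member of $\Pi_a$ that contains it. Then $L_a$ is the likelihood ratio of the colors of $m_a$ draws without and with replacement from a fixed urn. By Lemma~\ref{stam} and \eqref{cells},
\[
\bE \log L_a \le (\bE\beta_a + M)\,s(m_a,n_a) \le 4M\,s(m_a,n_a). \qedhere
\]
\end{proof}

\section{Identification of the infinite bridges}

Let $\lambda$ be Lebesgue measure on $[0,1]$. Let $\bM$ be the set of families $\mu = (\mu_a)_{a \in \cA}$ of probability measures on $[0,1]$ with $\frac1k\sum_a \mu_a = \lambda$. It is compact in the weak topology.

Given $\mu \in \bM$, take independent points $X_{a,i}$, $a \in \cA$, $i \in \bN$, where $X_{a,i}$ has distribution $\mu_a$ and carries the letter $a$. Let $U^\mu_m$ be the word read from left to right off the points with $i \le m$, and let $Q^\mu_m$ be its distribution. Since each sequence $(X_{a,i})_{i \in \bN}$ is exchangeable, $(U^\mu_m)_{m \in \bN_0}$ is an infinite bridge.

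\begin{defn}
For $w \in \bW_n$, define $\mu^w \in \bM$ by letting $\mu^w_a$ be uniform on the union of the intervals $(\frac{i-1}{kn},\frac{i}{kn}]$ with $w_i = a$.
\end{defn}

\begin{cor}\label{balanced}
For $w \in \bW_n$ and $1 \le m \le n$, with $\theta$ and $\kappa$ as in \eqref{params},
\[
D(P^w_m \| Q^{\mu^w}_m) \le 4\kappa, \qquad \|P^w_m - Q^{\mu^w}_m\| \le \sqrt2\,\theta.
\]
\end{cor}

\begin{proof}
The distribution $Q^{\mu^w}_m$ is that of sampling $w$ with replacement. By \eqref{birthday} we have $P^w_m \le e^{km^2/n}Q^{\mu^w}_m$, so the relative entropy is at most $km^2/n$. If $m > n/2$, this number equals $\kappa$. If $m \le n/2$, then $s(m,n) \le m^2/n^2$, and Theorem~\ref{upper} gives the further bound $4\theta^2$. The second assertion follows from \eqref{PBH}.
\end{proof}

For $k=2$ the next statement is the theorem of \cite{CE}. We need it for all $k$, and it is now a short deduction.

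\begin{prop}\label{boundary}
The distribution of any infinite bridge is a mixture of those of the $U^\mu$, $\mu \in \bM$, and each of the latter is extremal. Words $w_j$ with lengths tending to infinity converge in the Doob--Martin topology if and only if $\mu^{w_j}$ converges in $\bM$. This identifies the boundary homeomorphically with $\bM$.
\end{prop}

\begin{proof}
The map $\mu \mapsto Q^\mu_m$ is continuous, because the word is a locally constant function of the points away from the null set where two of them coincide.

Let $F_{a,n}$ be the empirical distribution function of $X_{a,1},\dots,X_{a,n}$, and put $\bar F_n := \frac1k\sum_a F_{a,n}$. With $W_n := U^\mu_n$ we have
\[
\mu^{W_n}_a([0,\bar F_n(x)]) = F_{a,n}(x).
\]
The strong law of large numbers and the bound $\mu^{W_n}_a \le k\lambda$ show that $\mu^{W_n} \to \mu$ almost surely. So $\mu \mapsto (Q^\mu_m)_{m}$ is injective, and hence a homeomorphism onto its image. Also, every $\mu \in \bM$ is a limit of families of the form $\mu^w$. The assertions about convergence and the boundary now follow from Corollary~\ref{balanced}.

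Given an infinite bridge $(U^\infty_n)$, let $\pi_n$ be the distribution of $\mu^{U^\infty_n}$. By Corollary~\ref{balanced}, the distribution of $U^\infty_m$ is within $\sqrt2\,km^{3/2}/n$ of $\int Q^\mu_m\,\pi_n(d\mu)$. Any weak limit point $\pi$ of $(\pi_n)$ therefore represents the bridge as a mixture. The mixing measure is unique, since it is the distribution of $\lim_n \mu^{U^\infty_n}$. This gives extremality.
\end{proof}

\section{A test that is valid on the whole boundary}

In this section and the next the alphabet has $2h$ letters, grouped into $h$ pairs. We call the pairs \emph{types}.

\begin{defn}
Given a word, mark each of its letters as a \emph{post} independently with probability $\frac12$. A \emph{match} is a maximal stretch of consecutive unmarked letters that has length two and whose letters have the same type. Its \emph{sign} is $+1$ if the two letters differ and $-1$ if they agree. Let $G$ be the number of matches and $\Sigma$ the sum of their signs, and put
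\[
Z_t := t\Sigma - t^2G/2.
\]
\end{defn}

\begin{defn}
A \emph{scattered word} is obtained from finitely many independent random pairs $(\ell_r,X_r)$, each consisting of a letter and a point of $[0,1]$, by reading the letters in increasing order of the points. We require that each $X_r$ have a diffuse distribution, that the type of each $\ell_r$ be nonrandom, and that pairs of the same type be identically distributed.
\end{defn}

\begin{lem}\label{null}
For any mixture of scattered words, $\bE \sgn \Sigma \le 0$ and $\bE e^{Z_t} \le 1$ for all $t \ge 0$.
\end{lem}

\begin{proof}
It suffices to treat a single scattered word. We may attach the marks to the pairs $(\ell_r,X_r)$ before sorting them. The points of the posts cut $[0,1]$ into intervals. Condition on the marks, on the points of the posts, and on which interval contains each unmarked point. This determines the matches.

The unmarked letters are still independent. The two letters of a match have the same conditional distribution, say $(\pi,1-\pi)$, because they have the same type and lie in the same interval. The sign does not depend on their order. So the signs are conditionally independent, and each equals $+1$ with a probability of the form $2\pi(1-\pi) \le \frac12$.

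Thus $\Sigma$ is conditionally stochastically dominated by a sum of $G$ independent fair signs. Both assertions follow, the second because $\cosh t \le e^{t^2/2}$.
\end{proof}

\section{Words built from dominoes}

A \emph{domino} is a word consisting of the two letters of one type, in either order. Sampling from a concatenation of randomly oriented dominoes gives a random word of the following kind.

\begin{defn}
Take a random finite sequence of \emph{blocks}, each with a type and a length equal to one or two. Given this sequence, choose the first letter of each block from its type by an independent fair coin toss. Complete each block of length two to a domino, and concatenate the blocks.

Let $T$ be the number of blocks of length two, and let $V$ be the number of pairs of neighboring blocks with the same type. For $\rho > 0$ and $\sigma \ge 1$, the result is a \emph{$(\rho,\sigma)$-domino word} if, for $0 \le \alpha \le 1$,
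\begin{equation}\label{TV}
\bE e^{-\alpha T} \le e^{-\alpha\rho/2}, \qquad \bE[e^{\alpha V} \mid T] \le e^{\sigma(e^\alpha-1)}.
\end{equation}
\end{defn}

\begin{prop}\label{separate}
Let $R$ be the distribution of a $(\rho,\sigma)$-domino word, and let $R'$ be that of a mixture of scattered words. Then
\[
\|R-R'\| \ge 2^{-13}\min\{1,\rho/\sqrt\sigma\}.
\]
Moreover, with $\gamma := 2^{-20}\min\{\rho,\rho^2/\sigma\}$, there is an event $E$, defined in terms of a word and its posts, such that
\[
R(E^c) \le e^{-\gamma/2}, \qquad R'(E) \le e^{-\gamma}.
\]
\end{prop}

\begin{proof}
Consider the domino word. Let $\cF$ be generated by the sequence of lengths and types of the blocks, and let $\cG$ be generated by $\cF$ and the marks. The matches are determined by $\cG$. Let $G_1$ be the number of matches that are blocks, and put $G_0 := G-G_1$.

A match that is a block has sign $+1$. Any other match straddles two neighboring blocks of the same type, so $G_0 \le V$. No block meets two matches, since distinct matches are separated by a post. Hence, given $\cG$,
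\[
\Sigma = G_1 + \xi,
\]
where $\xi$ is a sum of $G_0$ independent fair signs.

Given $\cF$, a block of length two is a match with probability at least $\frac1{16}$. This event depends only on the marks of the block and of the letters adjacent to it. If we take every other block of length two, these sets of marks are disjoint. Using $1-e^{-\alpha} \ge \alpha/2$, we get
\begin{equation}\label{G1}
\bE[e^{-\alpha G_1} \mid \cF] \le \Bigl(1-\frac{1-e^{-\alpha}}{16}\Bigr)^{T/2} \le e^{-\alpha T/64}, \qquad 0 \le \alpha \le 1.
\end{equation}

By the symmetry of $\xi$, we have $\bE[\sgn\Sigma \mid \cG] = f(G_1)$, where
\[
f(g) := \bP\{-g < \xi \le g \mid \cG\}, \qquad g \in \bN_0.
\]
The increments of $f$ are the point masses of $\xi$ in decreasing order. So $f$ is nondecreasing and concave, with $f(0)=0$. Put $u := \lceil 3\sqrt\sigma\,\rceil \le 4\sqrt\sigma$. On the event $\{V \le 2\sigma\}$, Chebyshev's inequality gives $f(u) \ge \frac12$, and so
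\[
f(G_1) \ge \tfrac12\min\{1,G_1/u\} \ge \tfrac12(1-e^{-G_1/u}).
\]
Letting $\alpha \downarrow 0$ in \eqref{TV} gives $\bE[V \mid T] \le \sigma$, so $\bP\{V \le 2\sigma \mid T\} \ge \frac12$. By \eqref{G1} and \eqref{TV},
\[
\bE\sgn\Sigma \ge \tfrac14\bigl(1-\bE e^{-T/(64u)}\bigr)
\ge \tfrac14\bigl(1-e^{-\rho/(512\sqrt\sigma)}\bigr)
\ge 2^{-12}\min\{1,\rho/\sqrt\sigma\}.
\]
Comparison with Lemma~\ref{null} proves the first assertion.

Next, for $0 \le t \le 1$,
\[
\bE[e^{-Z_t/2} \mid \cG] = e^{-tG_1/2}\cosh(t/2)^{G_0}\,e^{t^2(G_0+G_1)/4} \le e^{-tG_1/4 + t^2V/2}.
\]
Apply \eqref{G1}, then the second bound in \eqref{TV}, and then the first. Since $e^{t^2/2}-1 \le t^2$, this yields
\[
\bE e^{-Z_t/2} \le \exp(-t\rho/512 + \sigma t^2).
\]
For $t := \min\{1,\rho/(1024\sigma)\}$ the right side is at most $e^{-t\rho/1024} \le e^{-\gamma}$. Take $E := \{Z_t > \gamma\}$, and use Markov's inequality together with Lemma~\ref{null}.
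\end{proof}

The following lemma will supply the first condition in \eqref{TV}.

\begin{lem}\label{NA}
Partition a collection of dominoes into groups. Independently for each group, select a uniformly random set of a prescribed size from the halves of its dominoes. If $T$ is the number of dominoes with both halves selected, then $\bE e^{-\alpha T} \le e^{-\alpha\bE T/2}$ for $0 \le \alpha \le 1$.
\end{lem}

\begin{proof}
The indicators of a uniform subset of fixed size are negatively associated \cite{JP}. In particular, for nonnegative decreasing functions of disjoint sets of these indicators, the expectation of the product is at most the product of the expectations. If domino $j$ is wholly selected with probability $q_j$, it follows that
\[
\bE e^{-\alpha T} \le \prod_j \bigl(1-q_j(1-e^{-\alpha})\bigr) \le e^{-\alpha\bE T/2}. \qedhere
\]
\end{proof}

\section{The distance between finite and infinite bridges}

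We return to the chain $(U_n)$. Put $h := \lfloor k/2\rfloor \ge k/3$, and group $2h$ of the letters into types. The words $U^\mu_m$ are not scattered words, because the number of copies of each letter is fixed. We deal with this by thinning.

Let $\zeta$ be a distribution on $\{0,\dots,m\}$. The \emph{$\zeta$-thinning} of a word in $\bW_m$ is defined as follows. Erase the unpaired letter, if there is one. Take independent $S_1,\dots,S_h$ with distribution $\zeta$. Keep $S_i$ uniformly chosen copies of the first letter of type $i$, and $m-S_i$ uniformly chosen copies of the second.

We use two choices of $\zeta$. One is the binomial distribution $B$ with parameters $m$ and $\frac12$. The other is the hypergeometric distribution $H$ of the number of red balls in $m$ draws without replacement from $n$ red and $n$ black balls.

\begin{lem}\label{HB}
For $m \le n$ we have $D(H\|B) \le m^2/(4n^2)$ and $\sum_j H(j)^2/B(j) \le e^{m^2/n^2}$.
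\end{lem}

\begin{proof}
The first bound follows from Lemma~\ref{stam}, as $s(m,2n) \le m^2/(4n^2)$. Next,
\[
\frac{H(j)}{B(j)} = \frac{2^m(n)_j(n)_{m-j}}{(2n)_m} \le \prod_{i=0}^{m-1}\frac{2n-2\lfloor i/2\rfloor}{2n-i} \le (1+1/n)^{m/2} < 2.
\]
On $[0,2]$ we have $(x-1)^2 \le 4(x\log x - x + 1)$. Hence $\sum_j H(j)^2/B(j) \le 1+4D(H\|B)$.
\end{proof}

\begin{prop}\label{lower}
There is an absolute constant $c_0 \in (0,1)$ such that for $k \ge 2$ and $2 \le m \le n$,
\begin{align}
\Delta_k(m,n) &\ge c_0\min\{1,\theta\} - \frac{\theta}{\sqrt{km}}, \label{low1}\\
1-\Delta_k(m,n) &\le 2\exp\Bigl(-c_0\kappa + \frac{\kappa}{\min\{km,n\}}\Bigr). \label{low2}
\end{align}
\end{prop}

\begin{proof}
Take $n$ dominoes of each type and orient them by independent fair coin tosses. Concatenate them in uniformly random order, and append $n$ copies of the unpaired letter if there is one. This gives a random word $W \in \bW_n$. Put $\bar P := \bE P^W_m$. By Remark~\ref{convex}, it suffices to bound $\|\bar P - Q\|$ from below for an arbitrary $Q \in \cC_m$.

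Let $R$ be the $H$-thinning of $\bar P$. It is obtained from $W$ by keeping, for each type, a uniform set of $m$ of the $2n$ halves of the dominoes of that type. This selection is independent of the order and the orientations of the dominoes. The surviving parts of the dominoes are our blocks. We claim that $R$ is the distribution of a $(\rho,\sigma)$-domino word with
\[
\rho := \frac{hm(m-1)}{2(2n-1)} \ge \frac{km^2}{24n}, \qquad \sigma := 4m.
\]
The first condition in \eqref{TV} is Lemma~\ref{NA}, since $\bE T = \rho$.

For the second condition, condition on the selection, which determines $T$. Each type has between $m/2$ and $m$ blocks, and the blocks appear in uniformly random order. Generate this order by inserting the blocks one at a time into uniform slots, in rounds. In round $r$, insert the $r^{\mathrm{th}}$ block of each type that has one.

An insertion increases $V$ by at most one, and it does so only if the new block lands next to a block of its own type. In round $r$ there are at most $2(r-1)$ such slots, out of more than $h(r-1)/2$ slots in all. So each of the at most $hm$ insertions increases $V$ with conditional probability at most $4/h$. Therefore
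\[
\bE[e^{\alpha V} \mid T] \le \Bigl(1+\frac4h(e^\alpha-1)\Bigr)^{hm} \le e^{4m(e^\alpha-1)},
\]
and the claim is proved. Note that $\rho/\sqrt\sigma \ge \theta/48$ and $\min\{\rho,\rho^2/\sigma\} \ge \kappa/48^2$.

Let $R'$ be the $B$-thinning of $Q$, and let $R''$ be its $H$-thinning. The $B$-thinning of $Q^\mu_m$ is a scattered word. Indeed, for each type it uses $m$ independent pairs $(\ell,X)$, where $\ell$ is a fair choice between the two letters and $X$ has conditional distribution $\mu_\ell$. By Proposition~\ref{boundary}, $R'$ is a mixture of such words, so Proposition~\ref{separate} applies to $R$ and $R'$.

By Lemma~\ref{HB} and \eqref{PBH},
\[
\|R'-R''\| \le \|B^{\otimes h} - H^{\otimes h}\| \le \frac{\sqrt k\,m}{n} = \frac{\theta}{\sqrt{km}}.
\]
Since $\|\bar P-Q\| \ge \|R-R''\| \ge \|R-R'\| - \|R'-R''\|$, we obtain \eqref{low1}.

Now let $E$ and $\gamma$ be as in Proposition~\ref{separate}. Apply the Cauchy--Schwarz inequality to the change of measure for $(S_1,\dots,S_h)$. With Lemma~\ref{HB}, this gives $R''(E)^2 \le e^{hm^2/n^2}R'(E)$. Therefore
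\[
1-\|\bar P-Q\| \le R(E^c) + R''(E) \le 2\exp(-\gamma/2 + km^2/n^2).
\]
This is \eqref{low2}, because $km^2/n^2 = \kappa/\min\{km,n\}$.
\end{proof}

The error terms in Proposition~\ref{lower} matter when $km$ is bounded. The alternating word covers that case.

\begin{lem}\label{small}
For $k \ge 2$ and $2 \le m \le n$ we have $\Delta_k(m,n) \ge 2/(3n)$.
\end{lem}

\begin{proof}
From a word in $\bW_m$, keep two uniformly chosen copies of each of two fixed letters $a$ and $b$. Consider the event that the result is $aabb$ or $bbaa$. Let $F_a$ and $F_b$ be the distribution functions of $\mu_a$ and $\mu_b$, which are continuous. By an identity of Lehmann \cite{Leh}, the probability of this event under $Q^\mu_m$ is
\[
\frac13 + \int (F_a-F_b)^2\,d(F_a+F_b) \ge \frac13.
\]
By Proposition~\ref{boundary}, the probability is at least $\frac13$ under every $Q \in \cC_m$. If the letters $a$ and $b$ of $w \in \bW_n$ spell $abab\cdots ab$, then the probability under $P^w_m$ is
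\[
\biggl[\binom{n+1}{4}+\binom n4\biggr]\binom n2^{-2} = \frac13-\frac{2}{3n}. \qedhere
\]
\end{proof}

\begin{thm}\label{main}
There is an absolute constant $c>0$ such that the following hold for all $k \ge 2$ and $2 \le m \le n$, with $\theta$ and $\kappa$ as in \eqref{params}.
\begin{enumerate}
\item[(i)] $c\min\{1,\theta\} \le \Delta_k(m,n) \le \sqrt2\,\theta$.
\item[(ii)] If $\theta \ge 1$, then $\frac12 e^{-4\kappa} \le 1-\Delta_k(m,n) \le e^{-c\kappa}$.
\item[(iii)] $c\kappa \le D_k(m,n) \le 4\kappa$.
\end{enumerate}
For every $w \in \bW_n$, the upper bounds on the distance and the relative entropy are achieved by the extremal infinite bridge associated with $\mu^w$.
\end{thm}

\begin{proof}
Corollary~\ref{balanced} and \eqref{PBH} give the upper bounds on $\Delta := \Delta_k(m,n)$ and $D_k(m,n)$. For the lower bounds we use the following fact, valid for $\epsilon \in (0,1)$ and $y \ge 0$:
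\begin{equation}\label{combine}
\min\{1-\epsilon,\ 2e^{-y}\} \le e^{-\epsilon y/2}.
\end{equation}
To check it, use the first term when $y \le 2$ and the second when $y > 2$.

Fix an integer $L \ge 4/c_0^2$. If $km \le L$, then $\theta$ and $\kappa$ are at most $L^2/n$. In this case Lemma~\ref{small} and the inequality $1-\Delta \le e^{-\Delta}$ give (i) and (ii).

Suppose that $km > L$. By Remark~\ref{convex}, increasing $n$ cannot increase $\Delta$. Replace $n$ by $\max\{n,\lceil km^{3/2}\rceil\}$. The new value of $\theta$ lies between $\frac12\min\{1,\theta\}$ and $1$, so \eqref{low1} gives
\[
\Delta \ge \tfrac14 c_0\min\{1,\theta\}.
\]
This proves (i). Replace $n$ instead by $Ln$. The new value of $\kappa$ is at least $\kappa/L^2$, so \eqref{low2} gives
\[
1-\Delta \le 2\exp\bigl(-c_0\kappa/(2L^2)\bigr).
\]
When $\theta \ge 1$, the last two displays and \eqref{combine} prove (ii).

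Finally, \eqref{PBH} gives $D_k(m,n) \ge -\log(1-\Delta^2)$. If $\theta \le 1$, then $\kappa = \theta^2$, and (iii) follows from (i). If $\theta \ge 1$, then $1-\Delta^2 \le \min\{1-c^2, 2e^{-c\kappa}\}$, and (iii) follows from \eqref{combine} after decreasing $c$.
\end{proof}

\begin{rem}
In terms of the extended Doob--Martin kernel, the upper bound says that for $w \in \bW_n$,
\[
\bE\,\bigl|K(U_m,w) - K(U_m,\mu^w)\bigr| \le 2\sqrt2\,km^{3/2}/n.
\]
\end{rem}

The theorem also gives the finite form of the representation of exchangeable random total orders in \cite{CE}. Call a random total order on $\cA\times\{1,\dots,n\}$, or on $\cA\times\bN$, \emph{exchangeable} if its distribution is invariant under finite permutations of the indices, made separately for each letter.

\begin{cor}
Let $2 \le m \le n$. For any exchangeable random total order on $\cA\times\{1,\dots,n\}$, there is one on $\cA\times\bN$ such that their restrictions to $\cA\times\{1,\dots,m\}$ are within total variation distance $\min\{1,\sqrt2\,km^{3/2}/n\}$. This bound is optimal up to an absolute constant factor.
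\end{cor}

\begin{proof}
An exchangeable order on $\cA\times\{1,\dots,n\}$ is a random element of $\bW_n$ in which the copies of each letter have been labeled uniformly at random. Restricting the order corresponds to taking backward steps, and exchangeable orders on $\cA\times\bN$ correspond to infinite bridges. Uniform labeling preserves total variation distance, so the best possible bound is exactly $\Delta_k(m,n)$.
\end{proof}

\section{Example: the erased-word chain}

The same methods apply when a backward step deletes a single uniformly chosen letter, which is the setting of \cite{Ger,HKP}. For $w \in \cA^N$, let $\hat P^w_M$ be the distribution of the sub-word at a uniformly chosen set of $M$ positions.

Let $\eta$ be a probability measure on $\cA\times[0,1]$ with second marginal $\lambda$. Let $\hat Q^\eta_M$ be the distribution of the word read off $M$ independent samples from $\eta$ in increasing order of their second coordinates. By \cite[Corollary 1]{Ger}, the distributions at time $M$ of the infinite bridges are exactly the mixtures of the $\hat Q^\eta_M$. Define $\hat\Delta_k(M,N)$ and $\hat D_k(M,N)$ as before, using these distributions and maximizing over $w \in \cA^N$.

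\begin{thm}\label{erased}
For $2 \le k \le M \le N$, put
\[
\hat\theta := \frac{k^{1/2}M^{3/2}}{N}, \qquad \hat\kappa := \min\Bigl\{\hat\theta^2,\frac{M^2}{N}\Bigr\}.
\]
There is an absolute constant $c>0$ such that
\[
c\min\{1,\hat\theta\} \le \hat\Delta_k(M,N) \le 3\hat\theta, \qquad c\hat\kappa \le \hat D_k(M,N) \le 9\hat\kappa,
\]
and, if $\hat\theta \ge 1$, then $\frac12e^{-9\hat\kappa} \le 1-\hat\Delta_k(M,N) \le e^{-c\hat\kappa}$.
\end{thm}

\begin{proof}
Let $\eta$ be the distribution of $(w_{\lceil NX\rceil},X)$, where $X$ is uniform on $[0,1]$. Then $\hat Q^\eta_M$ is the distribution of sampling $w$ with replacement. By \eqref{birthday}, $D(\hat P^w_M\|\hat Q^\eta_M) \le M^2/N$, and this equals $\hat\kappa$ if $M > N/2$.

Suppose that $M \le N/2$. Let $n_a$ and $m_a$ count the letter $a$ in $w$ and in the sample. Apply the chain rule for relative entropy, using Lemma~\ref{stam} for the counts and Theorem~\ref{upper} given the counts. This gives
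\[
D(\hat P^w_M\|\hat Q^\eta_M) \le k\,s(M,N) + 4M\sum_a \bE\,s(m_a,n_a),
\]
where each $m_a$ is hypergeometric. For $2 \le r \le n_a$,
\[
\binom{n_a}{r}s(r,n_a) = \frac{n_a}{2(n_a-1)}\binom{n_a-1}{r-2} \le \binom{n_a-1}{r-2}.
\]
So Vandermonde's identity yields
\[
\bE\,s(m_a,n_a) \le \binom{N-1}{M-2}\Big/\binom NM = \frac{M(M-1)}{N(N-M+1)} \le \frac{2M^2}{N^2}.
\]
Hence $D(\hat P^w_M\|\hat Q^\eta_M) \le 9\hat\theta^2$. With \eqref{PBH}, this proves the upper bounds on $\hat\Delta_k$ and $\hat D_k$.

For the lower bounds, group $2h$ letters into $h = \lfloor k/2\rfloor$ types. If a letter is left over, merge it with another letter before applying the test. After this merging, conditioning on the types of the $M$ samples shows that each $\hat Q^\eta_M$ is a mixture of scattered words.

Concatenate $N$ dominoes with independent uniform types and orientations, and let $R$ be the distribution of a uniformly chosen sub-word of length $M$. Then $R$ is a mixture of the $\hat P^w_M$, $w \in \cA^N$, because the sub-word can be chosen by first passing to one of length $N$. Given the lengths of the blocks, $V$ is binomial with at most $M$ trials and success probability $1/h$. Together with Lemma~\ref{NA}, this shows that $R$ is the distribution of a $(\rho,\sigma)$-domino word with
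\[
\rho = \frac{M(M-1)}{2(2N-1)} \ge \frac{M^2}{8N}, \qquad 1 \le \sigma = \frac Mh \le \frac{3M}{k}.
\]
Proposition~\ref{separate} and convexity now give
\[
\hat\Delta_k(M,N) \ge c\min\{1,\hat\theta\}, \qquad 1-\hat\Delta_k(M,N) \le 2e^{-c\hat\kappa}.
\]
The remaining assertions follow from \eqref{combine} and \eqref{PBH}, as in the proof of Theorem~\ref{main}.
\end{proof}

\begin{rem}
If $k > M \ge 2$, merging the surplus letters shows that $\hat\Delta_k(M,N) \ge \hat\Delta_M(M,N)$. On the other hand, \eqref{birthday} gives $1-\hat\Delta_k(M,N) \ge e^{-M^2/N}$. Hence $-\log(1-\hat\Delta_k(M,N)) \asymp M^2/N$ in this range. So the birthday bound has the correct order once the alphabet is as large as the sample.
\end{rem}

\end{document}
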